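\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The foliation theorem for one-phase cones]{A short proof of the foliation theorem for minimizing one-phase cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva, Jerison and Shahgholian on the global minimizers of the Alt--Caffarelli functional that lie on one side of a minimizing cone with an isolated singularity. It covers existence, analyticity, the expansion at infinity, the foliation and uniqueness. The expansion comes from one ordinary differential equation and one differential inequality.
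\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A function $u\ge0$ on $\R^n$ is a \emph{global minimizer} if, in every ball $B$ and for its own boundary values, it minimizes the Alt--Caffarelli energy \cite{AC}
$$J_B(u)=\int_B\big(|\nabla u|^2+\chi_{\{u>0\}}\big)\,dx .$$
Such a function is a viscosity solution of the one-phase problem
\begin{equation}\label{fb}
\Delta u=0\quad\text{in }\{u>0\},\qquad |\nabla u|=1\quad\text{on }F(u):=\p\{u>0\}.
\end{equation}
The singularities of $F(u)$ are modeled on $1$-homogeneous global minimizers \cite{W}. These are flat when $n\le4$ \cite{CJK,JS} and can be singular when $n\ge7$ \cite{DJ}.

Hardt and Simon \cite{HS} showed that each side of an area-minimizing cone with an isolated singularity is foliated by the dilates of a smooth minimizing hypersurface. De Silva, Jerison and Shahgholian \cite{DJS} proved the one-phase counterpart, which has since been used in the rigidity and regularity theorems of \cite{ERZ,Je}. The purpose of this note is to give a simpler proof of their result.

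\subsection{Main result}
Throughout, $U_0$ is a $1$-homogeneous global minimizer whose free boundary is singular at the origin and analytic elsewhere. We write
$$\Omega_0=\{U_0>0\},\qquad K=\overline{\Omega}_0\setminus\{0\},\qquad \Sigma=\Omega_0\cap\Sp .$$
Let $\nu=\nabla U_0$ be the inner normal of $\p\Omega_0\setminus\{0\}$ and $H=-\p_{\nu\nu}U_0$ its mean curvature. The linearization of \eqref{fb} at $U_0$ is
\begin{equation}\label{jac}
\Delta v=0\quad\text{in }\Omega_0,\qquad \p_\nu v+Hv=0\quad\text{on }\p\Omega_0\setminus\{0\}.
\end{equation}
The statement involves the following known facts (see \cite{CJK,JS} and \cite[Section 2]{ESV}). The set $\Sigma$ is connected and $H>0$. The first eigenfunction $\bar v$ of
\begin{equation}\label{eig}
\Delta_{\Sp}\bar v=\lambda\bar v\quad\text{in }\Sigma,\qquad \p_\nu\bar v+H\bar v=0\quad\text{on }\p\Sigma
\end{equation}
is positive on $\overline\Sigma$, and $0<\lambda\le(n-2)^2/4$. We normalize $\int_\Sigma\bar v^2=1$. Let $0<\gamma_-\le\gamma_+$ be the roots of $\gamma^2-(n-2)\gamma+\lambda=0$. They give two solutions of \eqref{jac}, in which $\bar v$ is evaluated at $x/|x|$:
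$$V_{\gamma_+}=|x|^{-\gamma_+}\bar v,\qquad
V_{\gamma_-}=\begin{cases}|x|^{-\gamma_-}\bar v&\text{if }\gamma_-<\gamma_+,\\
|x|^{-\gamma_-}(\ln|x|+1)\,\bar v&\text{if }\gamma_-=\gamma_+.\end{cases}$$
For a function $u$ and $t>0$ we put $u_t(x)=u(tx)/t$. The graph of $u\ge0$ is
$$\Gamma(u)=\big\{(x,u(x)):x\in\overline{\{u>0\}}\big\}.$$
A constant is \emph{universal} if it is determined by $n$ and $U_0$.

\begin{thm}[{\cite[Theorem 1.1]{DJS}}]\label{main}
There are global minimizers $\bar U$ and $\underline U$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\underline U\le U_0\le\bar U$, and $F(\bar U)$ and $F(\underline U)$ are at distance $1$ from the origin.
\item $F(\bar U)$ and $F(\underline U)$ are analytic hypersurfaces.
\item Let $(U,\sigma)$ be $(\bar U,1)$ or $(\underline U,-1)$. There are universal constants $R,\alpha'>0$ and $a,b\in\R$ such that
$$U=U_0+\sigma\,(aV_{\gamma_-}+bV_{\gamma_+})+O(|x|^{-\gamma-\alpha'})\quad\text{in }(\Omega_0\cap\{U>0\})\setminus B_R .$$
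Here either $a>0$ and $\gamma=\gamma_-$, or $a=0<b$ and $\gamma=\gamma_+$. If $\gamma_-\ne\gamma_+$, only one of $a,b$ is nonzero.
\item Each ray $\{tx:t>0\}$ in the interior of $\{U_0=0\}$ meets $F(\bar U)$ exactly once, and each such ray in $\Omega_0$ meets $F(\underline U)$ exactly once. These intersections are transverse.
\item The graphs $\Gamma(\bar U_t)$ and $\Gamma(\underline U_t)$, $t>0$, together with $\Gamma(U_0)$, foliate $\R^n\times[0,\infty)$.
\item Let $U\not\equiv0,U_0$ be a global minimizer. If $U\ge U_0$, then $U=\bar U_t$ for some $t>0$. If $U\le U_0$, then $U=\underline U_t$ for some $t>0$.
\end{enumerate}
\end{thm}

We have made explicit two conventions that are tacit in \cite{DJS}: the limiting leaf $\Gamma(U_0)$ must be included in (v), and the zero function must be excluded in (vi).

\subsection{Further background}
To our knowledge, the original proof is the only earlier proof of the whole theorem. Edelen, Spolaor and Velichkov \cite{ESV} constructed a smooth foliation for every minimizing cone by developing a De Giorgi--Nash--Moser theory on its positivity set (see also \cite{FY}), but they do not obtain (iii) or (vi). Engelstein, Restrepo and Zhao \cite{ERZ} study the behavior at infinity without a sign condition, under integrability assumptions. They use analytic continuation and expansions in two spectral bases, and they take the foliation from \cite{DJS}.

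The hard part of the theorem is (iii). In \cite{DJS} it is reached in five steps, which involve three kinds of barriers, an iteration on the decay exponent, an improvement of oscillation, and modifications for the double root. We instead project the distance $v$ from the cone onto $\bar v$. The coefficient $f$ solves an ordinary differential equation, from which the leading term can be read off. We then compare $v$ with $f\bar v$ rather than with a solution of \eqref{jac}. The ratio has weighted mean $1$ on every sphere, so the Poincar\'e inequality forces it to tend to $1$ at a power rate. This step does not depend on which root occurs, or on whether the roots coincide.

A second simplification is to define $v$ as the displacement of the level sets along $\nabla U_0$. It then lives on the same domain for minimizers above and below $U_0$, and both their ordering and their radial monotonicity can be read directly from it.

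The overall plan is that of \cite{HS,DJS}: perturb the boundary values, rescale, and deduce regularity and uniqueness from the behavior at infinity. Lemma \ref{comp}, the use of translates of $U_0$ in (i), and the comparison arguments for (ii) and (vi) are adapted from \cite{DJS}. The argument on the sphere in Lemma \ref{down} is borrowed from the proof of \cite[Theorem 2.3]{ESV}. Our parametrization is a global variant of the hodograph transform of \cite{KN}, and it plays the role of the normal graphs in \cite{HS}. Separation of variables on minimal cones is used in \cite{CHS,HS}, and division by $\bar v$ is the classical ground state substitution. The Appendix uses a standard rescaling argument, as for instance in \cite{PQS}.

\subsection{Organization of the paper}
Section 2 lists the classical results we need and proves a comparison principle. In Section 3 we prove Theorem \ref{main}, postponing two statements about positive functions on $K$. The first, the expansion at infinity, is proved in Section 4. The second is a Harnack-type estimate, proved in the Appendix.

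\section{Preliminaries}

We use the following properties of minimizers; \cite{V} is a general reference.

\begin{enumerate}[(P1)]
\item Minimizers in a ball exist for all nonnegative $H^1$ boundary data. They are locally Lipschitz viscosity solutions of \eqref{fb}, and their zero set has positive lower density at each free boundary point \cite{AC,V}.
\item If $u_k$ minimizes in $B_{R_k}$, $R_k\to\infty$, and $\dist(0,F(u_k))$ is bounded, then a subsequence converges locally uniformly to a global minimizer. The free boundaries and the closures of the positivity sets converge locally in the Hausdorff distance \cite{AC}.
\item If $U$ is a global minimizer with $F(U)\neq\emptyset$ and $t_k\to\infty$, then every limit of $U_{t_k}$ is $1$-homogeneous \cite{W}.
\item If $u$ minimizes in $B_1$ and $|u-x_n^+|\le\eps(n)$, then in $B_{1/2}$ the set $\{u>0\}$ is the region above a smooth graph. The $C^{3,1}$ norms of this graph and of $u$ on $\overline{\{u>0\}}\cap B_{1/2}$ are at most $C(n)$ (\cite{AC,KN}; see \cite[Theorem 2.6]{ESV} for this formulation).
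\item If the positivity set of a minimizer $u$ is locally the region above a Lipschitz graph, then $F(u)$ is analytic and $u$ is smooth up to $F(u)$ \cite{C,KN}.
\end{enumerate}

A single comparison principle will be enough.

\begin{lem}\label{comp}
Let $U$ be a global minimizer and let $u$ minimize $J_B$ in a ball $B$. If $u\le U$ on $\p B$, then $u\le U$ in $B$. The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
We have
$$J_B(\max\{u,U\})+J_B(\min\{u,U\})=J_B(u)+J_B(U),$$
and $\min\{u,U\}$ is a competitor for $u$. Hence $J_B(\max\{u,U\})\le J_B(U)$, and the function $W$ equal to $\max\{u,U\}$ in $B$ and to $U$ elsewhere is a global minimizer.

Let $D$ be a component of $\{U>0\}$. By the maximum principle $D$ is unbounded, so the open set of points of $D$ near which $W\equiv U$ is not empty. This set is also closed in $D$, because near a limit point both functions are positive and hence analytic. Thus $W=U$ on $\{U>0\}$. By symmetry $W=U$ on $\{W>0\}$, so $W\equiv U$. For the reversed inequalities, exchange $\max$ and $\min$.
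\end{proof}

\section{The proof of Theorem \ref{main}}

We call a global minimizer $U\not\equiv0,U_0$ \emph{one-sided}, with sign $\sigma\in\{1,-1\}$, if $\sigma(U-U_0)\ge0$. Both signs are treated together.

\subsection{Existence and basic properties}
We first construct a one-sided minimizer of each sign.

\begin{proof}[Proof of Theorem \ref{main} (i)]
Fix $e\in\Omega_0$ if $\sigma=1$, and $e\notin\overline\Omega_0$ if $\sigma=-1$. For $\eps>0$ let $g_\eps$ be the maximum (if $\sigma=1$) or the minimum (if $\sigma=-1$) of $U_0$ and $U_0(\cdot+\eps e)$. Let $u_\eps$ minimize $J_{B_1}$ with the boundary values of $g_\eps$. Applying Lemma \ref{comp} to $U_0$ and to its translate, we get
$$\sigma u_\eps\ge\sigma g_\eps\ge\sigma U_0\quad\text{in }B_1 .$$
Near the origin, $u_\eps$ is therefore positive if $\sigma=1$ and zero if $\sigma=-1$. In both cases $r_\eps:=\dist(0,F(u_\eps))>0$.

As $\eps\to0$, dominated convergence gives $J_{B_1}(u_\eps)\le J_{B_1}(g_\eps)\to J_{B_1}(U_0)$. By lower semicontinuity, every weak $H^1$ limit of $u_\eps$ is a minimizer with the boundary values of $U_0$, and by Lemma \ref{comp} it equals $U_0$. Now $u_\eps$ is harmonic in $B_{r_\eps}\cap B_1$, while $U_0$ is not harmonic in any neighborhood of the origin. Hence $r_\eps\to0$. By (P2), the rescalings $u_\eps(r_\eps x)/r_\eps$ converge along a subsequence to a global minimizer $U$ with $\sigma(U-U_0)\ge0$ and $\dist(0,F(U))=1$. We call it $\bar U$ if $\sigma=1$ and $\underline U$ if $\sigma=-1$.
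\end{proof}

\begin{lem}\label{down}
If $U$ is one-sided, then $U_t\to U_0$ in the sense of {\rm(P2)} as $t\to\infty$.
\end{lem}

\begin{proof}
If $F(U)$ were empty, $U$ would be a positive constant by Liouville's theorem, and so would not be one-sided. By (P2) and (P3), it therefore suffices to show that a $1$-homogeneous global minimizer $W$ with $0\in F(W)$ and $\sigma(W-U_0)\ge0$ equals $U_0$.

Write $\{W,U_0\}=\{W_1,W_2\}$ with $W_1\le W_2$. On the sphere, $-\Delta_{\Sp}W_j=(n-1)W_j$ in $\{W_j>0\}$. Testing with $(W_i-\eps)^+$, $i\le j$, and letting $\eps\to0$, we find
$$\int_{\Sp}\nabla_\theta W_i\cdot\nabla_\theta W_j=(n-1)\int_{\Sp}W_iW_j\qquad(i,j=1,2).$$
Choose $c>0$ so that $W_2-cW_1$ has mean zero on $\Sp$. This function gives equality in the Poincar\'e inequality on $\Sp$, so it is linear. It vanishes on $\{W_2=0\}$, which has positive measure by (P1). Hence $W_2=cW_1$, and the free boundary condition at a smooth point of $F(U_0)$ gives $c=1$.
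\end{proof}

Next we write $\Gamma(U)$ as a horizontal graph over $\Gamma(U_0)$. Since $x\cdot\nabla U_0=U_0>0$ in $\Omega_0$ and $|\nabla U_0|=1$ on $\p\Omega_0\setminus\{0\}$, the vector field
$$X:=\nabla U_0/|\nabla U_0|^2$$
is smooth and $0$-homogeneous on $K$. On the boundary it equals $\nu$.

\begin{lem}\label{graph}
Let $U$ be one-sided or equal to $U_0$. Near infinity, $U$ is smooth up to $F(U)$, and $\Gamma(U)$ is parametrized by
\begin{equation}\label{param}
K\ni x\mapsto(\Phi(x),U_0(x)),\qquad \Phi(x)=x-w(x)X(x),
\end{equation}
for a unique function $w$ such that $w_t\to0$ in $C^3_{loc}(K)$ as $t\to\infty$. The function associated with $U_t$ is $w_t$. Moreover:
\begin{enumerate}[\rm(a)]
\item if $(U',w')$ is another such pair, then $U\le U'$ in $\R^n$ if and only if $w\le w'$ near infinity;
\item $U-U_0=w\,\big(1+O(|w|/|x|+|\nabla w|)\big)$ in $\Omega_0\cap\{U>0\}$, as $|x|\to\infty$;
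\item $U(\Phi)-\Phi\cdot\nabla U(\Phi)=(1+o(1))\,(w-x\cdot\nabla w)$ in $K$, as $|x|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We work with $U_t$, $t$ large, in a neighborhood of $A:=\{1/2\le|x|\le2\}$. There we can find functions $\tilde U_t\to\tilde U_0$ in $C^3$ which agree with $U_t$ and $U_0$ on the closures of the respective positivity sets and are negative elsewhere. Indeed, near a point of $F(U_0)$, Lemma \ref{down} and (P4) show that the free boundaries are graphs converging in $C^3$, and that the functions converge in $C^3$ once these graphs are flattened. Apply a fixed linear extension operator across the flattened boundary. In a smaller ball the normal derivatives stay close to $1$, so the extensions have the right sign. Away from $F(U_0)$, use $U_t$ inside $\Omega_0$ and the constant $-1$ outside. A partition of unity joins these pieces.

Extend $X$ smoothly. Since $X\cdot\nabla U_0=1$ on $K$, there is $\tau_0>0$ such that
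\begin{equation}\label{mono}
\frac{d}{d\tau}\tilde U_t(x-\tau X(x))\le-\frac12\qquad\text{for }|\tau|\le\tau_0,
\end{equation}
for all large $t$ and all $x$ in a fixed neighborhood of $K\cap A$. So the equation
$$\tilde U_t(x-\tau X(x))=\tilde U_0(x)$$
has exactly one solution $\tau=w^t(x)$ in this range, and $w^t\to0$ in $C^3$ by the implicit function theorem. For $x\in K$ the equation says that $(x-\tau X(x),U_0(x))\in\Gamma(U_t)$. This condition does not involve the extensions and is compatible with scaling, so $w^t=w_t$ on $K\cap A$ for a single function $w$. The maps $x-w^tX$ tend to the identity in $C^1$. Hence, for large $t$, each point of $\overline{\{U_t>0\}}\cap\p B_1$ is the image of some $x$ near $\p B_1$, and $x\in K$ because $\tilde U_0(x)\ge0$. This proves \eqref{param}.

(a) By \eqref{mono}, for large $x\in\Omega_0$ the inequality $w(x)\le w'(x)$ is equivalent to $U'(\Phi(x))\ge U_0(x)=U(\Phi(x))$. These points $\Phi(x)$ cover $\{U>0\}$ near infinity. Thus $w\le w'$ near infinity if and only if $U\le U'$ near infinity, and by Lemma \ref{comp} the latter implies $U\le U'$ in $\R^n$.

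(b) Differentiating $U\circ\Phi=U_0$ gives $\nabla U(\Phi)=(D\Phi)^{-T}\nabla U_0$, and therefore
\begin{equation}\label{one}
X(x)\cdot\nabla U(\Phi(x))=1+O(|w|/|x|+|\nabla w|).
\end{equation}
Taylor's formula for the extension of $U$, centered at $\Phi(x)$, gives
$$U(x)=U_0(x)+w\,X\cdot\nabla U(\Phi)+O(w^2/|x|).$$
Together with \eqref{one}, this is (b).

(c) Since $X$ is $0$-homogeneous, $(D\Phi)x=\Phi+(w-x\cdot\nabla w)X$. Hence
$$U(\Phi)=U_0=x\cdot\nabla U_0=\Phi\cdot\nabla U(\Phi)+(w-x\cdot\nabla w)\,X\cdot\nabla U(\Phi),$$
and we use \eqref{one} again.
\end{proof}

The function $w$ solves \eqref{jac} up to a quadratic error.

\begin{lem}\label{lin}
Let $U$ be one-sided with sign $\sigma$, and set $v=\sigma w$. Near infinity, $v$ is positive and satisfies
\begin{gather}
v=o(|x|),\qquad |x|\,|\nabla v|+|x|^2|D^2v|\le Cv\quad\text{in }K,\label{har}\\
|\Delta v|\le C\frac{v^2}{|x|^3}\quad\text{in }\Omega_0,\qquad
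|\p_\nu v+Hv|\le C\frac{v^2}{|x|^2}\quad\text{on }\p\Omega_0.\label{pert}
\end{gather}
\end{lem}

\begin{proof}
Given $\phi$ small in $C^2(K\cap A)$, define $u$ by $u(x-\phi X)=U_0(x)$. By the chain rule, the values of $\Delta u$ and $\frac12(|\nabla u|^2-1)$ at $x-\phi X$ are smooth functions
$$\mathcal F(x,\phi,\nabla\phi,D^2\phi)\qquad\text{and}\qquad\mathcal G(x,\phi,\nabla\phi).$$
For $\phi=0$ they vanish on $K$ and on $\p\Omega_0$, respectively. To linearize them, replace $\phi$ by $\eps\phi$ with $\phi$ smooth. Then $u=U_0+\eps\phi+O(\eps^2)$, because $X\cdot\nabla U_0=1$. At the point $x-\eps\phi X$ we thus have
$$\Delta u=\eps\Delta\phi+O(\eps^2),\qquad \nabla u=\nabla U_0(x)+\eps\big(\nabla\phi-\phi\,D^2U_0\,X\big)+O(\eps^2).$$
So the linearizations of $\mathcal F$ and $\mathcal G$ are the operators in \eqref{jac}. By \eqref{fb}, $w_t$ solves $\mathcal F=0$ in $K\cap A$ and $\mathcal G=0$ on $\p\Omega_0\cap A$. We use this in two ways.

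First, write $\mathcal F(x,P)=P\cdot\int_0^1\mathcal F_P(x,\tau P)\,d\tau$, and likewise for $\mathcal G$. This shows that $v_t$ solves a linear problem
\begin{equation}\label{linear}
\begin{cases}
a^{ij}\p_{ij}v_t+b^i\p_iv_t+b^0v_t=0&\text{in }\Omega_0\cap A,\\
\beta^i\p_iv_t+\beta^0v_t=0&\text{on }\p\Omega_0\cap A.
\end{cases}
\end{equation}
Since $w_t\to0$ in $C^3$, its coefficients tend to those of \eqref{jac}, in $C^1$ for the equation and in $C^2$ for the boundary condition. By Lemma \ref{graph}(a), $v\ge0$ near infinity, and $v$ does not vanish identically there. The strong maximum principle and Hopf's lemma give $v>0$ near infinity; at a zero of a nonnegative solution they require no sign condition on $b^0$ or $\beta^0$. Now Lemma \ref{app} in the Appendix yields
$$|\nabla v_t|+|D^2v_t|\le Cv_t\quad\text{on }\overline\Sigma$$
for all large $t$. Together with $v_t\to0$, this is \eqref{har}.

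Second, expand $\mathcal F$ and $\mathcal G$ to second order. We find that $|\Delta v_t|$ on $\Sigma$ and $|\p_\nu v_t+Hv_t|$ on $\p\Sigma$ are at most $C(v_t+|\nabla v_t|+|D^2v_t|)^2\le Cv_t^2$. This is \eqref{pert}.
\end{proof}

\subsection{Regularity and uniqueness}
The remaining parts of the theorem rest on the next proposition, whose proof occupies Section 4.

\begin{prop}\label{exp}
Let $v>0$ be a $C^2$ function, defined in $K$ near infinity, that satisfies \eqref{har} and \eqref{pert}. Then there are $\alpha\in(0,1/2]$ and $Z=aV_{\gamma_-}+bV_{\gamma_+}$, with $a>0$ or $a=0<b$, such that near infinity
$$v=Z\,\big(1+O(|x|^{-\alpha})\big)\qquad\text{and}\qquad x\cdot\nabla v\le v/2 .$$
\end{prop}

The last inequality gives part (ii), along with the transversality needed later.

\begin{thm}\label{reg}
Let $(U,\sigma)$ be $(\bar U,1)$ or $(\underline U,-1)$. Then $F(U)$ is analytic, and
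\begin{equation}\label{trans}
\sigma\,(U-x\cdot\nabla U)>0\quad\text{on }\overline{\{U>0\}}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{graph}(c) and Proposition \ref{exp}, \eqref{trans} holds near infinity. Fix any large $R$. By compactness there is $\rho\in(0,1)$ such that
\begin{equation}\label{ann}
\sigma\big(U(z)-(z-y)\cdot\nabla U(z)\big)\ge0\quad\text{if }|y|\le\rho,\ \ R\le|z|\le2R,\ \ U(z)>0 .
\end{equation}
For $|y|\le\rho$ and $1\le t\le3/2$, dilate $U$ about $y$ to obtain the global minimizer
$$U^{y,t}(x)=U(z)/t,\qquad z=y+t(x-y).$$
If $|x|=R$, then $R\le|z|\le2R$. Wherever the Lipschitz function $t\mapsto\sigma U^{y,t}(x)$ is nonzero, its derivative is $-t^{-2}$ times the left side of \eqref{ann}. This function is therefore nonincreasing. So $\sigma U^{y,t}\le\sigma U$ on $\p B_R$, and Lemma \ref{comp} gives
\begin{equation}\label{star}
\sigma U^{y,t}\le\sigma U\quad\text{in }B_R .
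\end{equation}

Let $D=\{U>0\}$ if $\sigma=1$, and $D=\{U=0\}$ if $\sigma=-1$. By \eqref{star}, if $z\in D\cap B_R$, then $z+\tau(y-z)\in D$ whenever $|y|\le\rho$ and $0\le\tau\le1/3$. Near a point $z_0\in F(U)\cap B_R$, the set $D$ is thus stable under small translations in an open cone of directions around $-z_0$. Hence $F(U)=\p D$ is a Lipschitz graph near $z_0$, with $\{U>0\}$ on one side of it. By (P5) it is analytic.

Finally, differentiate \eqref{star} at $t=1$ and optimize in $y$. This gives
$$\sigma(U-x\cdot\nabla U)\ge\rho\,|\nabla U|$$
in $\{U>0\}\cap B_R$, and by continuity up to $F(U)$. At a zero of the left side, both $\nabla U$ and $U$ would vanish, contrary to \eqref{fb}. Since $R$ is arbitrarily large, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)--(vi)]
\emph{Part} (iii). By Lemma \ref{graph}(b), \eqref{har} and Proposition \ref{exp},
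$$\sigma(U-U_0)=v\,\big(1+O(v/|x|)\big)=Z\,\big(1+O(|x|^{-\alpha})\big).$$
This is the stated expansion, for any $\alpha'<\alpha$. If $\gamma_-\neq\gamma_+$ and $a>0$, we also take $\alpha'\le\gamma_+-\gamma_-$ and absorb $bV_{\gamma_+}$ in the error. By (i) and (vi), proved below, $\bar U$ and $\underline U$ are determined by $U_0$. Hence the constants are universal.

\smallskip
\emph{Parts} (iv) \emph{and} (v). The complement of a graph $\Gamma(u)$ in $\R^n\times[0,\infty)$ consists of two relatively open sets: the points $(x,h)$ \emph{below} it, for which $h<u(x)$, and the remaining points, which are \emph{above} it. For $u=U_0$ both sets are cones.

For $U=\bar U$ or $\underline U$, the scalar product of the position vector $(x,U(x))$ with the normal $(-\nabla U,1)$ to $\Gamma(U)$ is $U-x\cdot\nabla U$. By \eqref{trans}, a ray from the origin can meet $\Gamma(\bar U)$ only transversally, passing from below to above. This includes the rays in $\{h=0\}$, for which \eqref{trans} says that $x\cdot\nabla\bar U<0$ on $F(\bar U)$. So each ray meets $\Gamma(\bar U)$ at most once.

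The origin is below $\Gamma(\bar U)$, because $\bar U(0)>0$. By Lemma \ref{down}, a ray above $\Gamma(U_0)$ is eventually above $\Gamma(\bar U)$, so it meets $\Gamma(\bar U)$. Conversely, a ray that meets $\Gamma(\bar U)$ contains points above it, so it lies above $\Gamma(U_0)$, since $\bar U\ge U_0$. Thus $\Gamma(\bar U)$ is a smooth radial graph over exactly the directions above $\Gamma(U_0)$.

The origin is above $\Gamma(\underline U)$, because $\underline U=0$ in $B_1$. The same argument with ``above'' and ``below'' exchanged shows that $\Gamma(\underline U)$ is a smooth radial graph over exactly the directions below $\Gamma(U_0)$. Since $\Gamma(U_t)=t^{-1}\Gamma(U)$, this proves (v). The rays in $\{h=0\}$ give (iv).

\smallskip
\emph{Part} (vi). Let $U$ and $U'$ be one-sided with the same sign $\sigma$. We show that each is a dilate of the other. Let $v,Z$ and $v',Z'$ be given by Lemma \ref{lin} and Proposition \ref{exp}. The ratio $Z'/Z$ depends only on $|x|$ and has a limit $L\in[0,\infty]$ at infinity. After exchanging $U$ and $U'$ if necessary, $L<\infty$. Also $Z_t/Z\to t^{-1-\gamma}$ at infinity, where $\gamma\in\{\gamma_-,\gamma_+\}$ is the leading exponent of $Z$. Hence $v'/v_t\to Lt^{1+\gamma}$ at infinity, and Lemma \ref{graph}(a) gives
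$$\sigma U'\le\sigma U_t\quad\text{if }Lt^{1+\gamma}<1,\qquad\sigma U'\ge\sigma U_t\quad\text{if }Lt^{1+\gamma}>1 .$$
If $L=0$, we let $t\to\infty$ and obtain $\sigma U'\le\sigma U_0$, so that $U'=U_0$. This is excluded. Hence $L>0$, and letting $t$ tend to $t_0=L^{-1/(1+\gamma)}$ from both sides gives $U'=U_{t_0}$.
\end{proof}

\section{The perturbed linearized problem}

\begin{proof}[Proof of Proposition \ref{exp}]
Write $x=e^s\theta$ and regard $v$ as a function of $(s,\theta)\in[s_0,\infty)\times\overline\Sigma$, with $s_0>0$ large. Set
$$f(s)=\int_\Sigma v(s,\cdot)\,\bar v .$$
By \eqref{har}, the first and second derivatives of $v$ in $(s,\theta)$ are $O(v)$. In particular $\nabla_\theta\log v$ is bounded. As $\Sigma$ is smooth and connected, it follows that
\begin{equation}\label{sim}
C^{-1}f\le v\le Cf,\qquad |f'|+|f''|\le Cf,\qquad e^{-s}f\to0 .
\end{equation}
In these variables, \eqref{pert} reads
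\begin{equation}\label{cyl}
\begin{cases}
\p_{ss}v+(n-2)\p_sv+\Delta_{\Sp}v=O(e^{-s}f^2)&\text{in }\Sigma,\\
\p_\nu v+Hv=O(e^{-s}f^2)&\text{on }\p\Sigma.
\end{cases}
\end{equation}

\smallskip
\textbf{Step 1: The radial profile.}
Multiply the equation in \eqref{cyl} by $\bar v$ and integrate over $\Sigma$. By Green's formula and \eqref{eig},
\begin{equation}\label{ode}
f''+(n-2)f'+\lambda f=O(e^{-s}f^2).
\end{equation}
Since $\lambda>0$ and $e^{-s}f\to0$, the function $e^{(n-2)s}f'$ is eventually decreasing. Thus $f'\le Ce^{-(n-2)s}$, and $f$ is bounded. All the errors in \eqref{cyl} and \eqref{ode} are therefore $O(e^{-s}f)$.

Let $\gamma$ be the decay exponent of $f$, that is,
$$\gamma=\sup\{\kappa:f=O(e^{-\kappa s})\}.$$
It is finite because $f'\ge-Cf$. Choose $\kappa\in(\gamma+\frac12,\gamma+1)$ different from $\gamma_\pm$. Then \eqref{ode} gives
$$(\p_s+\gamma_-)(\p_s+\gamma_+)f=O(e^{-\kappa s}).$$
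Each factor has a right inverse that preserves the class $O(e^{-\kappa s})$, namely $g\mapsto e^{-\gamma_\pm s}\int^s e^{\gamma_\pm\tau}g(\tau)\,d\tau$, where the integral starts at $s_0$ if $\kappa<\gamma_\pm$ and at $\infty$ if $\kappa>\gamma_\pm$. Hence $f=f_0+O(e^{-\kappa s})$, where $f_0$ solves the homogeneous equation. This means that
$$f_0\,\bar v=aV_{\gamma_-}+bV_{\gamma_+}=:Z$$
for some $a,b\in\R$. Since $\kappa>\gamma$, the function $f_0$ also has decay exponent $\gamma$. So $f_0\not\equiv0$, and its explicit form shows that $|f_0|\ge ce^{-\gamma s}$ for large $s$. Consequently
\begin{equation}\label{rad}
f=f_0\,\big(1+O(e^{-s/2})\big).
\end{equation}
As $f>0$, either $a>0$ or $a=0<b$. Also $f\to0$, so $f'$ is negative at arbitrarily large $s$. Since $e^{(n-2)s}f'$ decreases, $f'<0$ for all large $s$.

\smallskip
\textbf{Step 2: The angular profile.}
Define $q$ by $v=f\bar v\,(1+q)$. By \eqref{har} and \eqref{sim}, $q$ is bounded in $C^2$. By the definition of $f$,
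$$\int_\Sigma q\,\bar v^2=0\qquad\text{for every }s.$$
Substitute in \eqref{cyl}, divide by $f\bar v$, and use \eqref{eig} and \eqref{ode}. With the bounded coefficient $p(s)=n-2+2f'/f$, we obtain
$$\begin{cases}
\p_{ss}q+p\,\p_sq+\bar v^{-2}\dv_\theta(\bar v^2\nabla_\theta q)=O(e^{-s})&\text{in }\Sigma,\\
\p_\nu q=O(e^{-s})&\text{on }\p\Sigma.
\end{cases}$$
Consider the bounded function $E(s)=\int_\Sigma q^2\bar v^2$. We integrate by parts and apply the Poincar\'e inequality on $\Sigma$ with weight $\bar v^2$. For some $\mu>0$, this gives
\begin{align*}
E''+pE'&\ge2\int_\Sigma q\,(\p_{ss}q+p\,\p_sq)\,\bar v^2\\
&\ge2\int_\Sigma|\nabla_\theta q|^2\bar v^2-Ce^{-s}\ \ge\ 2\mu E-Ce^{-s}.
\end{align*}
Choose $\delta\in(0,1]$ with $\delta^2+\delta\sup|p|\le\mu$. Let $Y=Me^{-\delta s}+\eps e^{\delta s}$, where $\eps>0$, and $M\ge C/\mu$ is so large that $Me^{-\delta s_0}\ge E(s_0)$. Then
$$Y''+pY'\le\mu Y\le2\mu Y-Ce^{-s},$$
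so $E-Y$ has no positive interior maximum. It is negative at $s_0$ and near infinity, and hence $E\le Y$. Letting $\eps\to0$ gives $E\le Me^{-\delta s}$.

On $[s,s+1]\times\overline\Sigma$ the function $q$ is thus $O(e^{-\delta s/2})$ in $L^2$ and bounded in $C^2$. By interpolation it is $O(e^{-\alpha s})$ in $C^1$, for some $\alpha\in(0,1/2]$. With \eqref{rad}, this gives $v=Z(1+O(|x|^{-\alpha}))$. Finally, since $f'<0$,
$$\frac{x\cdot\nabla v}{v}=\frac{f'}{f}+\frac{\p_sq}{1+q}\le\frac12$$
for large $s$.
\end{proof}

\section{Appendix}

It remains to prove the estimate used in Lemma \ref{lin}. It is a form of the Harnack inequality for oblique derivative problems, and we derive it from the local Schauder estimates \cite[Theorem 6.2 and Lemma 6.29]{GT}. These apply to a uniformly elliptic homogeneous equation with $C^{0,1/2}$ coefficients, together with a uniformly oblique homogeneous condition with $C^{1,1/2}$ coefficients on a smooth part of the boundary. They bound the $C^{2,1/2}$ norm of a solution in a ball, intersected with the domain, by its supremum in the doubled ball. No sign condition on the lower order terms is needed.

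\begin{lem}\label{app}
Let $A=\{1/2\le|x|\le2\}$, and let $v_k\in C^3(K\cap A)$ be positive solutions of problems of the form \eqref{linear}. Suppose that the coefficients tend to those of \eqref{jac}, in $C^1$ for the equation and in $C^2$ for the boundary condition. Then $|\nabla v_k|+|D^2v_k|\le Cv_k$ on $\overline\Sigma$, with $C$ independent of $k$.
\end{lem}

\begin{proof}
Let $d(x)=\dist(x,\p A)$, and let $M_k$ be the maximum of $d\,|\nabla\log v_k|$ on $K\cap A$, attained at $x_k$. Suppose that $M_k\to\infty$ along a subsequence. Put $\ell_k=d(x_k)/M_k\to0$ and
$$\phi_k(z)=\frac{v_k(x_k+\ell_kz)}{v_k(x_k)},\qquad z\in\frac{K-x_k}{\ell_k},\quad |z|\le\frac{M_k}2 .$$
Then $\phi_k(0)=|\nabla\phi_k(0)|=1$. Also $|\nabla\log\phi_k|\le2$, because $d(x_k+\ell_kz)\ge d(x_k)/2$. Along a further subsequence the domains converge smoothly to $\R^n$ or to a half-space, and the $\phi_k$ are locally uniformly bounded. By the Schauder estimates, a subsequence converges locally in $C^2$, up to the boundary, to a positive harmonic function $\phi$ with $|\nabla\phi(0)|=1$. In the case of a half-space, $\phi$ has zero normal derivative on the boundary, so its even reflection is harmonic in $\R^n$. In both cases Liouville's theorem is contradicted.

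Hence $M_k$ is bounded. The values of $v_k$ in a small ball of fixed radius around any $x\in\overline\Sigma$ are therefore at most $Cv_k(x)$, and the Schauder estimates in that ball give the conclusion.
\end{proof}

\end{document}
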